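\documentclass[pra,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Nodes and decay of the pair function along the BCS-BEC crossover for finite range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the large distance behavior of the $T=0$ mean field pair function of a balanced Fermi gas with a finite range interaction. At any density and coupling, the pair function of a gapped $s$-wave state decays exponentially and has infinitely many nodes. The crossover therefore contains no change from oscillating to monotonic pairs. For a class that includes the square well, exponential and Yukawa potentials, we obtain the exact asymptotic form, which is governed by the complex roots of $k^2-\mu=i\Delta(k)$. Near the resonance this shows that a proposed universal formula for the correlation length fails at second order in the range, by an explicit amount. In the molecular limit the pair function is the two-body bound state multiplied by a Bessel function, and its first node recedes as the inverse square root of the density.
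\end{abstract}

\maketitle

\section{Introduction}

Since fermionic pairs were first condensed near a Feshbach resonance \cite{Regal,Zwierlein}, ultracold gases have realized the continuous passage from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of molecules anticipated by Eagles and Leggett \cite{Eagles,Leggett}. The most direct picture of this passage is given by the pair function $\psi(r)$. It is customary to associate an oscillating $\psi$ with Cooper pairs, and a nodeless, exponentially localized one with molecules.

Neri \emph{et al.} \cite{Neri} examined this picture numerically for square well, exponential and Yukawa potentials of range $R$. They found that universal behavior is recovered as $k_FR\to0$, and they placed the change in the shape of $\psi$ between the resonance and the point where the chemical potential $\mu$ vanishes. Later work has concentrated on large distances. For the contact interaction, where the gap is a constant, contour deformation gives the decay length and shows that oscillations survive on the BEC side \cite{Obeso3D,Pisani}, and closed forms in Bessel functions exist in two dimensions \cite{Obeso2D}.

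For finite range potentials, the most complete results we know are the numerical fits of Ref.~\cite{Universal}. They led to the proposal that the density correlations behave as $r^{-2}e^{-2\kappa_0r}$ times a periodic function, where, for every potential and in units $\hbar^2/2m=1$,
\begin{equation}
2\kappa_0^2=\sqrt{\mu^2+\Delta_0^2}-\mu .
\label{proposal}
\end{equation}
Here $\Delta_0$ is the gap at zero momentum. No formula for the wave vector was found, and the oscillations could not be resolved on the BEC side. On the rigorous side, the existence of solutions and their low density limit are understood \cite{HHSS,HSgap,HSlow}, and exponential bounds are known for the linearized equation at the critical temperature \cite{FHSS}. The difficulty at $T=0$ is that the gap is an unknown function of momentum, whose analytic properties depend on the very decay one wants to find.

Here we solve this problem analytically. The central observation is that the Pauli bound on the pair amplitude continues to hold at imaginary momentum. This forces the singularities that control $\psi$ off the imaginary axis, so that the pair function must oscillate. Locating these singularities then gives the decay rate and the wave vector, including their dependence on the shape of the potential.

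There are five sections. Section II continues the BCS equations to complex momentum. Section III contains the results valid at arbitrary density and coupling. Section IV follows the pair function of the dilute gas from the BCS regime to the molecular limit, and Section V gives a summary.

\section{BCS equations at complex momentum}

We consider equal populations of two hyperfine states, with total density $n=k_F^3/3\pi^2$, interacting through a real central potential $U(r)$. As in Refs.~\cite{Leggett,Neri,Universal}, the Hartree and Fock terms are left out. We set $\hbar^2/2m=1$, $\xi=k^2-\mu$ and $\gamma=\sqrt{|\mu|}$. The Fourier transform of a radial function, which is even in $k$, and its inverse are
\begin{equation}
\hat f(k)=\int f(r)\,\frac{\sin kr}{kr}\,d^3r,\qquad
rf(r)=\frac{1}{4\pi^2 i}\int_{-\infty}^{\infty}k\hat f(k)\,e^{ikr}dk .
\label{fourier}
\end{equation}
The BCS equations at $T=0$ read
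\begin{equation}
\hat\psi=\frac{\Delta}{2E},\qquad \Delta=-\widehat{U\psi},\qquad
n=2\int v_k^2\,\frac{d^3k}{(2\pi)^3},
\label{bcs}
\end{equation}
with $E=\sqrt Q$, $Q=\xi^2+\Delta^2$ and $2v_k^2=1-\xi/E$. The first two combine into $(2E+U)\psi=0$.

We use two conditions on the potential,
\begin{align}
(1+r)\,U&\in L^2(\mathbb R^3),\label{short}\\
e^{\beta r}\,U&\in L^2(\mathbb R^3)\quad\text{for some }\beta>0 .\label{expo}
\end{align}
The first is assumed throughout. It allows repulsive parts and van der Waals tails. The second covers the three potentials of Ref.~\cite{Neri}.

By a \emph{paired state} we mean a real, radial solution $\psi\not\equiv0$ of Eqs.~(\ref{bcs}) with $E>0$ for all real $k$. It belongs to $H^2(\mathbb R^3)$, the domain of $2E+U$, and is therefore bounded and continuous. The condition $E>0$ is automatic for $\mu<0$, and otherwise means $\Delta(\sqrt\mu)\neq0$. If $\mu>0$, $U$ is integrable, $\hat U\le0$ and $\hat U(0)<0$, the BCS ground state is unique up to a phase and is a paired state (Ref.~\cite{HSgap}, Theorem 2). This applies to the exponential and Yukawa potentials. Our results hold for every paired state, so they do not rely on uniqueness.

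Let $S_s$ be the closed strip $|\im k|\le s$, and put
\begin{equation}
\|f\|_s=\|e^{sr}f\|_{L^2(\mathbb R^3)},\qquad
[h]_s=\sup_{S_s}\big(|h|+|h'|\big),\qquad
\kappa=\sup\{s\ge0:\|\psi\|_s<\infty\}.
\end{equation}
Thus $\kappa$ is the decay rate of the pair function. Since $\sin kr/kr=\int_0^1\cos(krt)\,dt$, we have
\begin{equation}
\Big|\frac{\sin kr}{kr}\Big|\le\frac{\sinh sr}{sr}\le e^{sr}\quad\text{on }S_s,
\qquad
[\widehat{Uf}\,]_s\le\|(1+r)U\|_0\,\|f\|_s ,
\label{forward}
\end{equation}
the second bound by the Cauchy-Schwarz inequality. Under condition (\ref{expo}), the same inequality applied to $\Delta$ and to $k\Delta=-4\pi\int_0^\infty rU\psi\sin kr\,dr$ gives
\begin{equation}
\sup_{S_{s+\beta}}(1+|k|)\,|\Delta(k)|\le C\big(\|\psi\|_s+\sup|\psi|\big).
\label{gain}
\end{equation}
Here and below $C$ denotes a constant that may change from line to line.

Conversely, let $F$ be even, continuous on $S_s$, analytic inside it, and $O(|k|^{-2})$. Shifting the contour in Eq.~(\ref{fourier}) and using Plancherel's theorem shows that $F=\hat f$, with
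\begin{equation}
\|f\|_s^2\le\frac1{2\pi^2}\int_{\im k=s}|kF|^2\,dk\le\sup_{S_s}\,(1+|k|^2)^2|F|^2 .
\label{backward}
\end{equation}
Finally, $\hat\psi$ and $\Delta$ are analytic for $|\im k|<\kappa$, and there they satisfy the continued form of Eqs.~(\ref{bcs}),
\begin{equation}
4\hat\psi^2\,Q=\Delta^2,\qquad (1-4\hat\psi^2)\,Q=\xi^2 .
\label{identity}
\end{equation}

\subsection{Enlarging the strip}

The following lemma says that the strip of analyticity can end only where $\hat\psi$ becomes infinite. Gaining analyticity from a nonlinear convolution equation is an idea familiar from the theory of solitary waves \cite{BonaLi}.

\begin{lemma}
Let $s$ be finite, with $0\le s\le\kappa$. If $|\hat\psi|\le B$ for $|\im k|<s$, then $s<\kappa$. For $s=0$ the hypothesis is empty.
\end{lemma}

\begin{proof}
We first show that $\|\psi\|_s<\infty$, which is clear for $s=0$. For $t<s$ let $M=1+\sup_{S_t}|\Delta|$ and $K^2=2|\mu|+4M$. Where $|k|\ge K$ in $S_t$ we have $|\xi|\ge|k|^2/2\ge2M$, and so $|\hat\psi|\le2M/|k|^2$. Using the bound $B$ elsewhere,
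\[
\int_{\im k=t}|k\hat\psi|^2dk\le2B^2K^3+16M^2/K\le CM^{3/2}.
\]
Equations (\ref{forward}) and (\ref{backward}) now give $\|\psi\|_t\le C(1+\|\psi\|_t)^{3/4}$, with $C$ independent of $t$. Letting $t\to s$ proves the claim.

Hence $[\Delta]_s<\infty$, and $\Delta$ and $\Delta'$ are continuous on $S_s$. By Eq.~(\ref{identity}), or by the condition $E>0$ if $s=0$, the function $Q$ can vanish on $S_s$ only where $\xi=\Delta=0$. Suppose first that there is no such point, so that $|Q|\ge c(1+|k|^2)^2$ on $S_s$ with $c>0$. Define
\[
F[D]=\frac{D}{2\sqrt{\xi^2+D^2}},
\]
with the root positive on the real axis. Split $U=U_<+U_>$ at a radius $L$, and let $\Delta_L=-\widehat{U_<\psi}$ and $\epsilon_L=\|(1+r)U_>\|_0$. Then $\epsilon_L\to0$ as $L\to\infty$, and $[\Delta-\Delta_L]_s\le\epsilon_L\|\psi\|_s$.

Let $X_t$ be the Banach space, with norm $[\,\cdot\,]_t$, of even $C^1$ functions on $S_t$ that are analytic inside it and real on the real axis. The function $\Delta_L$ is entire and its derivatives are bounded on every strip. It therefore changes by $O(\delta)$ when the strip is widened by $\delta$. Consequently there are $\rho,C>0$, independent of $L$, with the following property. For each large $L$ there is a $\delta>0$ such that, for both $t=s$ and $t=s+\delta$ and for all $h,\tilde h$ in the ball of radius $\rho$ in $X_t$, the radicand has modulus at least $\frac c2(1+|k|^2)^2$ on $S_t$, and
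\begin{equation}
\big|F[\Delta_L+h]\big|\le\frac{C}{1+|k|^2},\qquad
\big|F[\Delta_L+h]-F[\Delta_L+\tilde h]\big|\le\frac{C\,[h-\tilde h]_t}{1+|k|^2}.
\label{lipschitz}
\end{equation}

Let $f_h$ be the inverse transform of $F[\Delta_L+h]$, and set $Th=-\widehat{U_>f_h}$. By Eqs.~(\ref{forward}), (\ref{backward}) and (\ref{lipschitz}), both the size and the Lipschitz constant of $T$ are at most $C\epsilon_L$. For large $L$, $T$ is thus a contraction of each of the two balls. Its fixed point in $X_s$ is $\Delta-\Delta_L$, by Eqs.~(\ref{bcs}). Its fixed point $h$ in $X_{s+\delta}$ restricts to a fixed point in $X_s$, and so to this same function. Therefore $\psi=f_h$ and $\|\psi\|_{s+\delta}<\infty$.

It remains to treat the accidental case in which $\mu<0$, $\gamma\le s$ and $\Delta(i\gamma)=0$. We then define instead
\[
F[D]=\frac{\tau[D]}{2\sqrt{1+\tau[D]^2}},\qquad \tau[D]=\frac{D-D(i\gamma)}{\xi},
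\]
for which again $F[\Delta]=\hat\psi$. The map $\tau$ is linear and obeys $|\tau[D]|\le C[D]_t/(1+|k|^2)$. Equation (\ref{identity}) gives $|1+\tau[\Delta]^2|\ge1/(1+4B^2)$ on $S_s$. The radicand therefore stays away from zero on the two balls, the bounds (\ref{lipschitz}) hold, and the argument ends as before.
\end{proof}

\section{Pair function at arbitrary density and coupling}

We begin with the result that needs only the weak condition (\ref{short}).

\begin{theorem}
For every paired state, $0<\kappa<\infty$, and $\hat\psi$ is unbounded in the strip $|\im k|<\kappa$. Moreover, $\psi$ takes both positive and negative values beyond every radius.
\end{theorem}

\begin{proof}
The lemma with $s=0$ gives $\kappa>0$. If $\kappa$ were infinite, $\hat\psi$ and $\Delta$ would be entire. By Eq.~(\ref{identity}), $\hat\psi$ could then take the two values $\pm1/2$ only at the zeros of $\xi$, which are finite in number. By Picard's great theorem $\hat\psi$ would be a polynomial. Since it tends to zero on the real axis, it would vanish identically. Hence $\kappa<\infty$, and the lemma with $s=\kappa$ shows that $\hat\psi$ is unbounded.

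On the imaginary axis the functions $\xi$, $\Delta$ and $\hat\psi$ are all real. Equation (\ref{identity}) then extends the Pauli bound,
\begin{equation}
|\hat\psi(is)|\le\tfrac12,\qquad 0\le s<\kappa .
\label{pauli}
\end{equation}
Suppose that $\psi$ has one sign, say $\psi\ge0$, for $r>L$. For $|\im k|=s<\kappa$, Eq.~(\ref{forward}) gives
\[
|\hat\psi(k)|\le\int|\psi|\,\frac{\sinh sr}{sr}\,d^3r
\le\hat\psi(is)+2\int_{r<L}|\psi|\,e^{\kappa r}d^3r .
\]
By Eq.~(\ref{pauli}) the right side is bounded independently of $s$, which is a contradiction.
\end{proof}

The last step is a version of the Pringsheim-Landau principle for transforms of positive functions \cite{Widder}. In classical fluids, a Fisher-Widom line separates oscillating from monotonic decay of the correlations \cite{FisherWidom}. Theorem 1 shows that the BCS pair function has no such line, however deep the potential or dilute the gas. It also characterizes $\kappa$: by Eq.~(\ref{identity}), this is the height at which $\Delta^2/\xi^2$ first approaches $-1$.

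Under condition (\ref{expo}) we can go further, because Eq.~(\ref{gain}) makes $\Delta$ analytic in the larger strip $|\im k|<\kappa+\beta$. We call a point of this strip a \emph{root} if
\begin{equation}
k^2-\mu=i\Delta(k)\neq0 .
\label{root}
\end{equation}
Roots come in pairs $\pm k$. None is real or purely imaginary, since $\xi$ and $\Delta$ are real on both axes. We denote by $g(r)$ the one-body density matrix, defined by $\hat g=v_k^2$.

\begin{theorem}
Let condition (\ref{expo}) hold. Then $\kappa$ is the smallest value of $|\im k|$ among the roots. If $p$ is the largest multiplicity of a root on the line $\im k=\kappa$, then, as $r\to\infty$,
\begin{equation}
\psi(r)=r^{p/2-2}e^{-\kappa r}\,[P(r)+o(1)],
\label{general}
\end{equation}
where $P$ is a nonzero finite sum of sinusoids with no constant term. If the line contains only one root $k_*=q+i\kappa$, and it is simple, then
\begin{equation}
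\begin{aligned}
\psi(r)&=\frac{e^{-\kappa r}}{4\pi^{3/2}r^{3/2}}\Big[\im\big(Ze^{iqr}\big)+O(1/r)\Big],\\
g(r)&=-\frac{e^{-\kappa r}}{4\pi^{3/2}r^{3/2}}\Big[\re\big(Ze^{iqr}\big)+O(1/r)\Big],
\end{aligned}
\qquad
Z^2=\frac{k_*\Delta(k_*)}{1-i\Delta'(k_*)/2k_*}.
\label{tail}
\end{equation}
\end{theorem}

\begin{proof}
Write $Q=(\xi-i\Delta)(\xi+i\Delta)$. Its zeros are the roots, their mirror images under $k\to-\bar k$, and possibly the accidental points $\pm i\gamma$. At an accidental point $\tau=\Delta/\xi$ is analytic and real. Both $\hat\psi=\tau/(2\sqrt{1+\tau^2})$ and $v_k^2$ are then regular there.

At a root, $Q=0$ and $\Delta\neq0$. Equation (\ref{identity}) thus excludes roots with $|\im k|<\kappa$. If there were none on the line $\im k=\kappa$, then $\hat\psi$ would be bounded in the strip, contrary to Theorem 1. This identifies $\kappa$.

Since $Q\simeq k^4$ at infinity, it has finitely many zeros in $S_{\kappa+\beta/2}$. Choose a small $\delta>0$ such that none has $\kappa<\im k\le\kappa+\delta$. Draw a vertical cut upward from each root on the line $\im k=\kappa$ and from its mirror image. These points are all distinct, since a point that is both would have $\xi=\Delta=0$. Now push the contour in Eq.~(\ref{fourier}) up to $\im k=\kappa+\delta$, leaving a loop around each cut. By Eq.~(\ref{gain}), $k\hat\psi=O(|k|^{-2})$, so the horizontal pieces contribute $O(e^{-(\kappa+\delta)r})$.

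Near a root $k_j$ of multiplicity $p_j$, put $z=i(k-k_j)$. Then $k\hat\psi=c_jz^{-p_j/2}[1+O(z)]$, with $c_j\neq0$ and a convergent power series in the bracket. Hankel's integral and Watson's lemma for loops \cite{Olver} give the contribution
\[
\frac{c_j}{2\pi i}\,\frac{r^{p_j/2-1}}{\Gamma(p_j/2)}\,e^{ik_jr}\,[1+O(1/r)]
\]
to $r\psi$. The mirror image gives its complex conjugate. The frequencies $\pm\re k_j$ are distinct and nonzero, which proves Eq.~(\ref{general}).

At a simple root, $Q=2\Delta(k_*)[2k_*-i\Delta'(k_*)]\,z+O(z^2)$, so that $c_*=Z/4$. This gives the first line of Eq.~(\ref{tail}). The second follows in the same way, because $v_k^2=\frac12-(\xi/\Delta)\hat\psi$ and $\xi/\Delta=i$ at $k_*$.
\end{proof}

Several observations follow. By Eq.~(\ref{general}), the distance between consecutive sign changes stays bounded at large $r$, and in the case (\ref{tail}) the nodes are spaced by $\pi/|q|$. For a constant gap, Eq.~(\ref{root}) reduces to the branch point $\sqrt{\mu+i\Delta}$ of the contact theory \cite{Obeso3D}. For a finite range potential the gap has to be evaluated at the complex momentum $k_*$ itself.

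For $r>0$ the connected density correlations are $G_{\uparrow\downarrow}=\psi^2$ and $G_{\uparrow\uparrow}=-g^2$. Equation (\ref{tail}) proves that they share one decay length and one wave vector, and that their moduli oscillate exactly out of phase, as was seen numerically \cite{Obeso3D,Universal}. Their amplitudes are also equal, so the oscillations cancel in
\begin{equation}
G_{\uparrow\downarrow}-G_{\uparrow\uparrow}=\frac{|Z|^2}{16\pi^3}\,\frac{e^{-2\kappa r}}{r^3}\,[1+O(1/r)] .
\label{spin}
\end{equation}
The power is $r^{-3}$, rather than the $r^{-2}$ used in the fits of Ref.~\cite{Universal}.

\section{From Cooper pairs to molecules in the dilute gas}

We now assume condition (\ref{expo}) and locate the root at low density. Multiplying $\hat\psi=\Delta/2E$ by $2\xi$ gives an exact two-body equation with a Pauli blocking source,
\begin{equation}
(-2\nabla^2+U-2\mu)\,\psi=w,\qquad \hat w=-2v_k^2\Delta .
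\label{blocked}
\end{equation}
Let $\bar\Delta$ be the maximum of $|\Delta|$ on the real axis. Since $\hat\psi^2=v_k^2(1-v_k^2)$,
\begin{equation}
\|\psi\|_0^2\le n/2,\qquad \bar\Delta\le\|U\|_0\sqrt{n/2},\qquad |w(r)|\le n\bar\Delta .
\label{apriori}
\end{equation}

\subsection{Neighborhood of the resonance}

Let $U=\lambda U_c$, where $U_c\le0$ has range $R$ and is at its first resonance. This means that $-2\nabla^2+U_c\ge0$, and that the solution of $2u_0''=U_cu_0$ with $u_0(0)=0$ can be normalized to $u_0(\infty)=1$. This solution is positive and concave, so $u_0\le1$ and
\begin{equation}
\ell^2=\int_0^\infty r\,[1-u_0(r)]\,dr>0 .
\label{ell}
\end{equation}
The small parameter is $\varepsilon=k_FR+|\lambda-1|$. Near the resonance $\lambda-1$ is proportional to $R/a$, with $a$ the scattering length. Small $\varepsilon$ thus places no restriction on $k_Fa$.

\begin{theorem}
For small enough $\varepsilon$, every paired state has only one root on the line $\im k=\kappa$, and it is simple. Choose the sign of $\psi$ so that $\Delta_0>0$, and write $q_0+i\kappa_0=\sqrt{\mu+i\Delta_0}$. Then
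\begin{equation}
\kappa=\kappa_0\Big[1-q_0^2\ell^2\big(1+O(\varepsilon)\big)\Big],\qquad
q=q_0\Big[1+\kappa_0^2\ell^2\big(1+O(\varepsilon)\big)\Big].
\label{shift}
\end{equation}
The constants in the error terms depend only on $U_c$.
\end{theorem}

\begin{proof}
Set $R=1$. We first bound $\mu$. Since $v_k^2\ge1/2$ for $k^2<\mu$, we have $\mu\le2^{2/3}k_F^2$. Since $E\ge\xi$ and $\langle\psi,(2E+U)\psi\rangle=0$, the number $2\mu$ is not below the bottom of the spectrum of $-2\nabla^2+\lambda U_c$. This bottom is concave in $\lambda$ and vanishes for $0\le\lambda\le1$, so it is at least $-C|\lambda-1|$. With Eq.~(\ref{apriori}) we obtain $|\mu|+\bar\Delta\le C\varepsilon$.

Next we find the shape of the gap. The regular solution of Eq.~(\ref{blocked}) satisfies
\[
r\psi(r)=\psi(0)\,\sigma(r)+\frac12\int_0^r\sigma(r-r')\,r'\,[U\psi-w](r')\,dr',
\qquad \sigma(r)=\frac{\sin\sqrt\mu\,r}{\sqrt\mu}.
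\]
Here $|\sigma(r)|\le re^{\gamma r}$ and $\int_0^\infty r|U|\,dr<\infty$. Gronwall's inequality therefore gives
\[
|\psi(r)|\le Ce^{\gamma r}\big(|\psi(0)|+n\bar\Delta r^2\big).
\]
Inserting this in $\bar\Delta\le\int|U\psi|\,d^3r$ yields $\bar\Delta\le C|\psi(0)|+Cn\bar\Delta$. For small $\varepsilon$ it follows that $\bar\Delta\le C|\psi(0)|$, and in particular $\psi(0)\neq0$.

The difference $d=\psi/\psi(0)-u_0/[r\,u_0'(0)]$ vanishes at the origin and solves
\[
(-2\nabla^2+U_c)\,d=\big[w+2\mu\psi+(1-\lambda)U_c\psi\big]/\psi(0).
\]
A second use of Gronwall's inequality gives $|d|\le C\varepsilon(1+r^4)e^{\gamma r}\le C\varepsilon e^{\beta r/4}$. Hence, uniformly on $S_{\beta/2}$,
\[
\frac{\Delta(k)}{\psi(0)}=-\frac{4\pi}{u_0'(0)}\int_0^\infty U_cu_0\,\frac{\sin kr}{k}\,dr+O(\varepsilon).
\]
Using $U_cu_0=2u_0''$ and integrating by parts, we find $\int rU_cu_0\,dr=-2$ and $\int r^3U_cu_0\,dr=-12\ell^2$. Thus $\Delta_0\neq0$. The form factor $y=\Delta/\Delta_0$ is uniformly bounded on $S_{\beta/2}$, and Cauchy's estimates give
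\begin{equation}
y(k)=1-[\ell^2+O(\varepsilon)]\,k^2+O(k^4).
\label{form}
\end{equation}

A root in $S_{\beta/2}$ obeys $|k|^2\le|\mu|+C\Delta_0\le C\varepsilon$. The map $z\mapsto\mu+i\Delta_0\,y(\sqrt z)$ is a contraction of the disc $|z|\le\beta^2/16$. The strip therefore contains exactly one pair of roots $\pm k_*$, and they are simple. By Theorem 2, $\kappa=\im k_*$.

Put $k_0=q_0+i\kappa_0$. From $k_*^2-k_0^2=i\Delta_0[y(k_*)-1]$ we get first $k_*^2-k_0^2=O(\Delta_0|k_0|^2)$, and then
\[
k_*=k_0+\tfrac i2\Delta_0\,\zeta(k_0)+O(\Delta_0^2|k_0|),\qquad \zeta(k)=\frac{y(k)-1}{k}.
\]
The function $\zeta$ is real on the real axis and imaginary on the imaginary axis. By Eq.~(\ref{form}), $\zeta'=-\ell^2+O(\varepsilon)$ for $|k|\le|k_0|$. Integrating $\zeta'$ to $k_0$ from $i\kappa_0$ and from $q_0$, respectively, gives
\[
\re\zeta(k_0)=-q_0[\ell^2+O(\varepsilon)],\qquad \im\zeta(k_0)=-\kappa_0[\ell^2+O(\varepsilon)].
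\]
Since $\Delta_0=2q_0\kappa_0$, Eq.~(\ref{shift}) follows.
\end{proof}

The theorem is not empty. For the exponential and Yukawa potentials at $\lambda=1$, the ground state is paired for every $\mu>0$, and its density vanishes with $\mu$. Indeed, $\langle\psi,(2E+U)\psi\rangle=0$ and $2k^2+U\ge0$ give $\int(E-\xi)\hat\psi^2d^3k\le\mu\int\hat\psi^2d^3k$. Since $(E-\xi)\hat\psi^2=(E+\xi)v_k^4\ge2\xi v_k^4$, we get $\int k^2v_k^4\,d^3k\le C\mu n$. Momenta above a large fixed value carry at most half of the density, because there $v_k^2\le Cn/k^4$ by Eq.~(\ref{apriori}). The Cauchy-Schwarz inequality on the remaining momenta gives $n\le C\sqrt{\mu n}$, that is, $n\le C\mu$.

The $\kappa_0$ of Theorem 3 is precisely that of Eq.~(\ref{proposal}). The proposed formula is therefore correct through first order in the range, but it is not exact: the true correlation length $1/2\kappa$ is strictly larger throughout the dilute crossover. The deviation depends on the shape of the potential through the single length $\ell$.

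For the square well, $u_0=\sin(\pi r/2R)$ inside the well. For the exponential potential, $u_0=J_0(je^{-r/2R})$, where $j\approx2.405$ is the first zero of the Bessel function $J_0$. Equation (\ref{ell}) gives
\begin{equation}
\frac{\ell_{\rm sw}^2}{R^2}=\frac12-\frac4{\pi^2}\approx0.095,\qquad
\frac{\ell_{\rm exp}^2}{R^2}=\sum_{l\ge1}\frac{(-1)^{l+1}}{(l\cdot l!)^2}\Big(\frac j2\Big)^{2l}\approx1.32 .
\end{equation}
At unitarity the contact values $\mu\approx0.591k_F^2$ and $\Delta_0\approx0.686k_F^2$ \cite{Obeso3D} give $q_0^2\approx0.748k_F^2$. For $k_FR=0.1$, the value used in Ref.~\cite{Universal}, the leading corrections are about $0.07\%$ and $1\%$. Shifts of this size could easily go unnoticed in a fit.

We can also account for the change of shape reported in Ref.~\cite{Neri}. Between consecutive nodes the exponential envelope falls by the factor $e^{-\pi\kappa/q}$. At small range this factor is close to 1 in the BCS limit, about $0.24$ at unitarity, and $e^{-\pi}\approx0.043$ at $\mu=0$. The oscillations thus fade from a plot on a linear scale between the last two points. More precisely, Eq.~(\ref{shift}) gives
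\begin{equation}
q^2-\kappa^2=\mu+\Delta_0^2\ell^2\,[1+O(\varepsilon)] .
\end{equation}
Up to a correction of second order in the range, $\mu=0$ is the point where the decay rate overtakes the wave vector.

\subsection{Molecular limit}

Now let $U$ be fixed, with a normalized two-body ground state $\phi>0$ of energy $-2b^2<0$. The binding need not be weak, and $U$ need not be purely attractive. At large distance $r\phi(r)\simeq Ae^{-br}$, with $A>0$. We consider paired states with $n\to0$ and $\mu\to-b^2$. This is the low density limit of Ref.~\cite{HSlow}, where the pair function is shown to approach the molecular one in the mean square sense. That statement carries no information on the nodes, which the next result supplies.

\begin{theorem}
In this limit there is only one root on the line $\im k=\kappa$, and it is simple. With a suitable choice of the sign of $\psi$,
\begin{equation}
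\kappa=b+O(n),\qquad q=\frac{2\pi A\sqrt{2n}}{b}\,[1+o(1)],
\label{qmol}
\end{equation}
and, uniformly for all $r\ge0$,
\begin{equation}
\psi(r)=\sqrt{n/2}\;\phi(r)\,e^{-(\kappa-b)r}\,\big[J_0(qr)+o(1)\big].
\label{bessel}
\end{equation}
In particular, the first node lies at $r_1=[j+o(1)]/q$.
\end{theorem}

\begin{proof}
Put $\nu=n/2$. On the real axis $\xi\ge b^2/2$, so Eq.~(\ref{apriori}) gives $v_k^2\le\Delta^2/4\xi^2\le C\nu$. It follows that $\|\psi\|_0^2=\nu[1+O(\nu)]$ and $|\hat w|=2(E-\xi)|\hat\psi|\le C\nu|\hat\psi|$. The eigenvalue $-2b^2$ is simple and isolated. Equation (\ref{blocked}) therefore implies $\mu=-b^2+O(\nu)$ and, after a choice of sign, $\psi/\sqrt\nu\to\phi$ in $H^2$, and hence uniformly.

Suppose that $\|\psi\|_t\le C\sqrt\nu$, as is true for $t=0$. By Eq.~(\ref{gain}), $\Delta=O(\sqrt\nu)$ on $S_{t+\beta}$. For any fixed $t'\le t+\beta$ with $t'<b$, we have $|\xi|\ge c(1+|k|^2)$ on $S_{t'}$, and Eq.~(\ref{backward}) gives $\|\psi\|_{t'}\le C\sqrt\nu$. After finitely many such steps we reach
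\begin{equation}
|\Delta(k)|\le\frac{C\sqrt\nu}{1+|k|}\quad\text{on }S_{b+\beta/2}.
\label{molbound}
\end{equation}
On the real axis $\Delta/\sqrt\nu\to-\widehat{U\phi}$. By Vitali's theorem the convergence is also uniform near $k=ib$. With $u=r\phi$, the two-body equation $Uu=2(u''-b^2u)$ gives
\[
-\widehat{U\phi}\,(ib)=-\frac{8\pi}{b}\Big[u'\sinh br-b\,u\cosh br\Big]_0^\infty=8\pi A .
\]

By Eq.~(\ref{molbound}), all roots in $S_{b+\beta/2}$ lie within $O(\sqrt\nu)$ of $\pm ib$. Rouch\'e's theorem gives exactly one, counted with multiplicity, near $ib$. Equation (\ref{root}) then yields $k_*=ib+\Delta(ib)/2b+O(\nu)$. Since $\Delta(ib)$ is real, Theorem 2 gives Eq.~(\ref{qmol}).

In a small fixed disc around $ib$, the only zeros of $Q$ are $i\kappa\pm q$. Cutting along the segment that joins them, we can write
\[
E=H(k)\sqrt{(k-i\kappa)^2-q^2},
\]
where $H$ is analytic in the disc and the square root behaves as $k-i\kappa$ far from the segment. On the boundary circle $H\to k+ib$, and by the maximum principle the same holds inside. In the rest of the upper half of the strip, $E=\xi\sqrt{1+\Delta^2/\xi^2}$ is single valued.

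We now move the contour in Eq.~(\ref{fourier}) to $\im k=b+\beta/2$ and collapse the remaining loop onto the segment. With $k=i\kappa+q\cos\theta$,
\[
r\psi(r)=\frac{e^{-\kappa r}}{2\pi^2}\int_0^\pi\frac{k\Delta(k)}{2H(k)}\,e^{iqr\cos\theta}\,d\theta
+O\big(\sqrt\nu\,e^{-(b+\beta/2)r}\big).
\]
On the segment, $k\Delta/2H=2\pi A\sqrt\nu\,[1+o(1)]$. Consequently
\[
r\psi(r)=\sqrt\nu\,A\,e^{-\kappa r}\big[J_0(qr)+o(1)+O(e^{-\beta r/4})\big],
\]
uniformly in $r$. For $r\ge L$, this gives Eq.~(\ref{bessel}) with an error that is arbitrarily small once $L$ is large. For $r\le L$, Eq.~(\ref{bessel}) follows from $\psi/\sqrt\nu\to\phi>0$. The position of the first node is read off from that of the first zero of $J_0$.
\end{proof}

The pair function thus reproduces the molecule out to distances of order $n^{-1/2}$, and oscillates beyond them. The scale of the modulation depends on the potential only through $b$ and $A$. For a weakly bound molecule, $b\simeq1/a$ and $A^2\simeq1/(2\pi a)$, so that
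\begin{equation}
r_1\simeq\frac{2.405}{\sqrt{4\pi na}} .
\end{equation}
The envelope at this distance, $e^{-br_1}$, is smaller than any power of the density. This explains why the nodes are so hard to detect on the BEC side.

\section{Final Remarks}

We have replaced the numerical description of the pair function for finite range potentials by exact statements. Exponential localization and oscillation do not belong to opposite sides of the crossover. Both are present in every paired state, and what changes is the ratio $\kappa/q$. For exponentially decreasing potentials, both quantities are fixed by the roots of $k^2-\mu=i\Delta(k)$. Near the resonance their relation to $\mu$ and $\Delta_0$ is universal through first order in the range, and universality is broken at second order by the length $\ell$. In the molecular limit the nodes move to infinity according to Eq.~(\ref{bessel}), without disappearing at any nonzero density.

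The scope of these results is that of the mean field equations (\ref{bcs}). Collective modes, which modify the density correlations of a real superfluid at large distance, are not included. For potentials with power law tails we have proved exponential decay and the existence of infinitely many nodes, but not the prefactors of Theorem 2. At high density we have not excluded that several roots lie at the same height, in which case the general form (\ref{general}) applies. Within these limits, the nonoscillating combination (\ref{spin}) offers a practical way to extract $\kappa$ from a solution of the gap equation, in atomic gases as well as in models of nuclear matter.

\end{document}
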